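\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vars}{\mathrm{vbl}}
\newcommand{\prob}{\mathrm{Pr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Colorings of hypergraphs with large edge intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozik and Shabanov proved that a simple $n$-uniform hypergraph $H$ is $r$-colorable if its maximum edge degree satisfies
\[
  \Delta(H)\leq \alpha\cdot nr^{n-1},
\]
where $\alpha>0$ is an absolute constant.
We show that a bound of the same form suffices when two edges may share as many as $\sqrt n/10$ vertices.
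For hypergraphs with intersections of size at most $b$, this removes the factor $r^{b-1}$ lost in the theorem of Akhmejanova and Shabanov, and it allows $b$ to grow polynomially with $n$.

We also show that for $r\geq \ln^2 n$ the same bound suffices for all $n$-uniform hypergraphs, with no assumption on intersections.
Both results hold for list colorings.
\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs $H=(V,E)$ in this paper are finite and \emph{$n$-uniform}, i.e.\ their edges are $n$-element subsets of $V$.
We write $\Delta(H)$ for the \emph{maximum edge degree}, the largest number of other edges met by a single edge.
A vertex coloring is \emph{proper} if it leaves no edge monochromatic, and $H$ is \emph{$r$-colorable} if $r$ colors suffice for a proper coloring.
It is \emph{$r$-choosable} if, for any assignment of lists of $r$ colors to the vertices, a proper coloring can be chosen from the lists.
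We call $H$ \emph{$b$-simple} if distinct edges have at most $b$ common vertices, and \emph{simple} if it is $1$-simple.

\bigskip
How large can $\Delta(H)$ be if $r$-colorability is to be guaranteed?
Erd\H{o}s and Lov\'asz \cite{ErdLov} showed that $\Delta(H)\leq r^{n-1}/4$ is enough.
Radhakrishnan and Srinivasan \cite{RadhSrin} gained a factor of order $\sqrt{n/\ln n}$ for two colors.
Cherkashin and Kozik \cite{CherKozik} extended their result to any fixed $r$, with the condition
\begin{equation}\label{bound:ck}
  \Delta(H)\leq c(r)\left(\frac{n}{\ln n}\right)^{\frac{r-1}{r}}r^{n-1}.
\end{equation}
The gain here stays below $n/\ln n$ for every $r$.
The same factor $n/\ln n$ appears in the lower bound of Akolzin and Shabanov \cite{AkolShab} on the number of edges of a non-$r$-colorable hypergraph with $r>n$.

\bigskip
More is known when the intersections of edges are restricted.
Following Szab\'o \cite{Szabo}, Kostochka and Kumbhat \cite{KostKumb} proved that $\Delta(H)\leq n^{1-\varepsilon}r^{n-1}$ suffices for $b$-simple hypergraphs if $n>n_0(r,b,\varepsilon)$.
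After further progress, for which see \cite{Kozik}, Kozik and Shabanov \cite{KS} obtained the condition
\begin{equation}\label{bound:ks}
  \Delta(H)\leq c\cdot n\,r^{n-1}
\end{equation}
for simple hypergraphs, with an absolute constant $c>0$.
Akhmejanova and Shabanov \cite{AkhShab} adapted their method to $b$-simple hypergraphs with $n>n_0(b)$, under the condition
\begin{equation}\label{bound:as}
  \Delta(H)\leq (2\ee)^{-4}\, n\,r^{n-b}.
\end{equation}
Thus each additional common vertex costs a factor of $r$.

\bigskip
Our main result says that there is no such cost, even when $b$ is of order $\sqrt n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ with the following property.
Let $n,r\geq2$, and let $H$ be an $n$-uniform hypergraph in which distinct edges share at most $\lceil\sqrt n/10\rceil$ vertices.
If $\Delta(H)\leq\alpha\cdot nr^{n-1}$, then $H$ is $r$-choosable.
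\end{theorem}

With a moderately large number of colors, the assumption on intersections can be dropped altogether.

\begin{theorem}\label{thm:many}
There is an absolute constant $\alpha>0$ with the following property.
Let $n,r\geq 2$ and $r\geq\ln^2 n$.
Then every $n$-uniform hypergraph $H$ with $\Delta(H)\leq\alpha\cdot nr^{n-1}$ is $r$-choosable.
\end{theorem}

We make no attempt to optimize the constants.

\bigskip
The natural common extension of the two theorems is that \eqref{bound:ks} suffices for all hypergraphs and all $r$.
We do not prove this.
For $r=2$ it would imply that a non-$2$-colorable $n$-uniform hypergraph has $\Omega(n2^n)$ edges, the order conjectured in \cite{ErdLov}.
Nor do we increase the order of \eqref{bound:ks} for simple hypergraphs.
Kostochka and R\"odl \cite{KR} constructed simple non-$r$-colorable hypergraphs with $\Delta(H)\leq n^2r^{n-1}\ln r$, so both theorems are within a factor $O(n\ln r)$ of the truth.
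For simple hypergraphs with $n$ fixed and $r\to\infty$, stronger results are known, see \cite{FrMub,DMV}.

\bigskip
As in \cite{RadhSrin,KS}, we start with a random coloring and allow about $\ln n$ random vertices of each edge to change color.
The analysis in \cite{KS} follows long cascades of recolorings, and overlaps between edges of a cascade raise its probability.
We avoid cascades by recoloring only vertices that are unlikely to create a monochromatic edge; a similar rule was used by Coja-Oghlan \cite{CO} for random $k$-SAT.
The obstructions are then trees of depth two.
In Theorem \ref{thm:main} we make these trees free of overlaps by using vertices that are far apart in an auxiliary graph of large codegrees.
In Theorem \ref{thm:many} we make overlaps harmless by giving all edges of a tree different colors.

\bigskip
Section \ref{sec:tools} contains the notation and a weighted form of the Local Lemma.
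The recoloring procedure, common to both proofs, is studied in Section \ref{sec:alg}.
Sections \ref{sec:small} and \ref{sec:many} contain the proofs of Theorems \ref{thm:main} and \ref{thm:many}, and Section \ref{sec:cor} gives consequences.

\section{Notations and tools}\label{sec:tools}

\subsection{Conventions}
We fix $H=(V,E)$ and a list of $r$ colors for each vertex, and put
\[
  \Delta=\Delta(H),\qquad \omega=r^{1-n},\qquad D=nr^{n-1}.
\]
We assume that $\Delta\leq\alpha D$ with $\alpha\leq1/2$.
Then each vertex lies in at most $\Delta+1\leq D$ edges, and
\[
  D\omega=n,\qquad \Delta\omega\leq\alpha n.
\]
Asymptotic notation refers to $n\to\infty$ and is uniform in all other parameters.

\subsection{Local Lemma}
Let $\xi_v$, $v\in V$, be independent random variables with finite ranges.
We consider finite families of events in which each event $A$ comes with a set $\vars(A)\subseteq V$ of variables determining it, a \emph{root} $\rho(A)\in\vars(A)$, and a \emph{weight} $q_A>0$.
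The \emph{load} of such a family is
\[
  \max_{x\in V}\ \sum_{A:\,x\in\vars(A)}q_A\,\prob(A).
\]
The next lemma is a form of the partial resampling theorem of Harris and Srinivasan \cite{HS}.
We include a proof, which uses the witness trees of Moser and Tardos \cite{MT}.

\begin{lemma}\label{lm:local}
Suppose that $|\vars(A)|\leq s$ for all events $A$ of a family whose load is at most $1/(\ee s)$.
Then there is an outcome in which
\[
  Q_v:=\sum_{A:\,\rho(A)=v}q_A\one_A<1\qquad\text{for every }v\in V.
\]
In particular, no event of weight $1$ holds in this outcome.
\end{lemma}

\begin{proof}
Take a table with an infinite sequence of independent copies of each $\xi_v$, and start with the first entries.
As long as $Q_v\geq1$ for some $v$, take the first such $v$ in a fixed order.
Among the events with root $v$ that currently hold, select one at random, choosing $A$ with probability $q_A/Q_v\leq q_A$.
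Advance all variables of the selected event to their next entries.
We show that the expected number of steps is finite.

Let $A_1,A_2,\dots$ be the selected events.
The tree of step $j$ starts with a top node labelled $A_j$.
For $i=j-1,\dots,1$, if $A_i$ shares a variable with a label already present, we attach a node labelled $A_i$ as a child of a deepest node with such a label.
In the resulting tree each child shares a variable with its parent, and labels on the same level share no variables.
Call any labelled tree with these two properties \emph{proper}.
Different steps give different trees, because the tree of step $j$ contains all occurrences of $A_j$ up to that step.

Let a node $x$ have label $A$, and let $v\in\vars(A)$.
The earlier steps that advanced $v$ correspond exactly to the deeper nodes whose labels involve $v$.
So the tree determines the table entries on which $A$ held, and different nodes use different entries.
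As $\rho(A)\in\vars(A)$, the tree also determines the number $k$ for which $x$ corresponds to the $k$-th step with root $\rho(A)$.
Given the table and the past, that step selects $A$ with probability at most $q_A$.
Hence a fixed proper tree appears with probability at most the product of $q_A\prob(A)$ over its nodes.

Let $T_h(x)$ be the sum of these products over the proper trees with at most $h$ levels whose top label involves the variable $x$.
Then $T_0(x)=0$ and
\[
  T_{h+1}(x)\leq\sum_{A:\,x\in\vars(A)}q_A\prob(A)\prod_{y\in\vars(A)}\bigl(1+T_h(y)\bigr).
\]
Since $(1+1/s)^s\leq\ee$, induction gives $T_h(x)\leq1/s$.
The expected number of steps is therefore at most $|V|/s$.
\end{proof}

It is enough to prove our theorems for $n\geq n_0$, where $n_0$ is an absolute constant.
Indeed, let $n<n_0$ and $\Delta\geq1$, the case $\Delta=0$ being trivial.
In a uniformly random coloring from the lists, the events that an edge is monochromatic, taken with weight $1$, have load at most $2\Delta\omega\leq2\alpha n$.
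So Lemma \ref{lm:local} applies with $s=n$ once $\alpha\leq1/(2\ee n_0^2)$.
From now on $n$ is large.

\section{Coloring algorithm}\label{sec:alg}

\subsection{Recoloring safe vertices}
The input assigns to each vertex $v$ two colors from its list, the \emph{initial color} $X(v)$ and the \emph{target} $Y(v)$.
The vertex is \emph{free} if $Y(v)\neq X(v)$.
Unless stated otherwise, the word \emph{monochromatic} refers to $X$.
A set $f$ of vertices is \emph{$c$-dangerous} if $c\in\{X(v),Y(v)\}$ for all $v\in f$, and \emph{dangerous} if this holds for some color $c$.
For a $c$-dangerous edge $f$ we put
\[
  W(f,c)=\{v\in f:\ X(v)\neq c\}.
\]

We are also given a positive integer $t$ and a set $U$ of free vertices.
Let $m(u)$ be the number of monochromatic edges containing $u$, and let
\[
  \mu(u)=\min\{1,\,2m(u)/t\}.
\]
A \emph{threat} to $v\in U$ is a $Y(v)$-dangerous edge $f\ni v$ with $W(f,Y(v))\subseteq U$.
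Define
\[
  \Lambda(v)=\sum_{f\text{ a threat to }v}\ \ \prod_{u\in W(f,Y(v))\setminus\{v\}}\mu(u).
\]
We call $v$ \emph{safe} if $v\in U$ and $\Lambda(v)\leq1/2$.

The algorithm has a single round: each monochromatic edge selects one of its safe vertices, and the selected vertices take their target colors.
We show that a good selection exists by a counting argument in the style of Rosenfeld \cite{Ros} and of Wanless and Wood \cite{WW}.

\begin{prop}\label{prop:recolor}
If every monochromatic edge contains at least $t$ safe vertices, then $H$ has a proper coloring in which each vertex $v$ gets $X(v)$ or $Y(v)$.
\end{prop}

\begin{proof}
In each monochromatic edge $e$ fix a set $G(e)$ of $t$ safe vertices.
Call a set $W$ \emph{forbidden} if $\emptyset\neq W\subseteq U$ and $W=W(f,c)$ for some $c$-dangerous edge $f$.
Write $W^-=\{u\in W:\mu(u)<1\}$.
For a family $\cS$ of monochromatic edges, consider the functions $\varphi$ on $\cS$ with $\varphi(e)\in G(e)$.
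Such a function is \emph{valid} if there is no forbidden $W$ with $\emptyset\neq W^-\subseteq\varphi(\cS)$.
Let $N(\cS)$ be the number of valid functions, so that $N(\emptyset)=1$.

We prove by induction on $|\cS|$ that
\[
  N(\cS\cup\{e\})\geq\frac t2\,N(\cS)\qquad\text{for every monochromatic }e\notin\cS.
\]
Fix $v\in G(e)$, and suppose that a valid $\varphi$ on $\cS$ becomes invalid when we put $\varphi(e)=v$.
Then there is a threat $f$ to $v$ such that $W=W(f,Y(v))$ satisfies $v\in W^-$ and $W^-\setminus\{v\}\subseteq\varphi(\cS)$.
For each $u\in W^-\setminus\{v\}$ specify an edge of $\cS$ that is mapped to $u$, in at most $m(u)$ ways.
These edges are distinct, and the restriction of $\varphi$ to the other edges is valid.
By induction, there are at most $(2/t)^{|W^-|-1}N(\cS)$ such restrictions.
Summing over $f$, we find that at most $\Lambda(v)N(\cS)\leq N(\cS)/2$ functions become invalid.
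Summing over $v\in G(e)$ completes the induction.

Take a valid function $\varphi$ on all monochromatic edges, and recolor the vertices of its image $Z$.
Suppose that all vertices of an edge $f$ now have color $c$.
Then $f$ is $c$-dangerous and $W=W(f,c)\subseteq Z$.
The set $W$ is not empty, since otherwise $f$ was monochromatic and $\varphi(f)$ has lost the color $c$.
So $W$ is forbidden, and validity gives $W^-=\emptyset$.
But then $\Lambda(v)\geq1$ for each $v\in W$, although the vertices of $Z$ are safe.
\end{proof}

\subsection{Random input}
We set
\[
  \ell=100\ln n,\qquad p=\ell/n,\qquad t=\lfloor5\ln n\rfloor,
\]
so that $\ell/t\leq21$.
The pairs $\xi_v=(X(v),Y(v))$ are chosen independently for different vertices.
The color $X(v)$ is uniform in the list of $v$.
Independently of it, $v$ is free with probability $p$, and in that case $Y(v)$ is uniform among the other $r-1$ colors of the list.
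For distinct colors $c,c'$ we have
\begin{gather*}
  \prob(X(v)=c)\leq\frac1r,\qquad \prob(X(v)\neq c,\ Y(v)=c)\leq\frac pr,\\
  \prob(X(v)=c',\ Y(v)=c)\leq\frac p{r(r-1)}.
\end{gather*}
In particular, $c\in\{X(v),Y(v)\}$ with probability at most $(1+p)/r$.
Note that $(1+p)^n\leq n^{100}$, and that for a given edge at most $r$ colors $c$ need to be considered.

\subsection{Skeletons}
A \emph{branch} at an edge $e$ is a pair $(f,\cG)$, where $f\neq e$ is an edge meeting $e$, and $\cG$ is a set of at most $n$ edges that meet $f$ and differ from $f$.
A \emph{skeleton} $\sigma$ with \emph{center} $e$ consists of $e$ and an unordered set of $t$ distinct branches $(f_1,\cG_1),\dots,(f_t,\cG_t)$ at $e$.
We write $k(\sigma)=\sum_i|\cG_i|$.

In each of the two proofs we attach to every skeleton $\sigma$ an event $A_\sigma$.
Its variables are the vertices of the edges of $\sigma$, and there are at most $n(1+t+tn)\leq n^3$ of them.
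Its root is the first vertex of the center, and its weight is
\[
  q_\sigma=2^t(2/t)^{k(\sigma)}.
\]

\begin{prop}\label{prop:skel}
Let $K\geq1$ and $\alpha\leq1/(2000K)$.
Suppose that
\begin{equation}\label{eq:prob}
  \prob(A_\sigma)\leq\omega\,(Kp\,\omega)^{t+k(\sigma)}
\end{equation}
for every skeleton $\sigma$.
Then the events $A_\sigma$ have load $O(n^{-8})$.
\end{prop}

\begin{proof}
Put $a=2Kp\,\omega$, and give a branch $(f,\cG)$ the value $a(a/t)^{|\cG|}$.
Then $q_\sigma\prob(A_\sigma)$ is at most $\omega$ times the product of the values of the branches of $\sigma$.
We have $a\Delta\leq2K\alpha\ell\leq\ell/1000$.
So for a fixed $f$,
\[
  \sum_{\cG}(a/t)^{|\cG|}\leq\exp(a\Delta/t)\leq2.
\]
The branches at a fixed edge thus have total value at most $2a\Delta\leq\beta:=\ell/500$.
Consequently, the products of values over all sets of $j$ branches at this edge sum to at most $\beta^j/j!$.

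Fix a vertex $x$.
The skeletons with $x$ in the center contribute at most $D\omega\beta^t/t!=n\beta^t/t!$ to the load.
If $x\in f_i$, we choose $f_i$, the center, $\cG_i$ and the remaining branches, in this order.
If $x\in g\in\cG_i$, we choose $g$, $f_i$, the center, the rest of $\cG_i$ and the remaining branches.
These two cases contribute at most
\[
  D\omega\cdot2a\Delta\cdot\frac{\beta^{t-1}}{(t-1)!}
  \qquad\text{and}\qquad
  D\omega\cdot\frac{a\Delta}{t}\cdot2a\Delta\cdot\frac{\beta^{t-1}}{(t-1)!}.
\]
Since $\ee\beta/t\leq21\ee/500<\ee^{-2}$, the total is at most
\[
  3nt\,\frac{\beta^t}{t!}\leq3nt\left(\frac{\ee\beta}{t}\right)^t\leq3nt\,\ee^{-2t}=O(n^{-8}).\qedhere
\]
\end{proof}

We will also use \emph{bad events}, which have weight $1$, arbitrary roots and at most $5n$ variables.
Lemma \ref{lm:local} with $s=n^3$ gives the following.

\begin{corollary}\label{cor:input}
Under the assumptions of Proposition \ref{prop:skel}, let a family of bad events have load $O(n^{-4})$.
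Then there is an input for which no bad event holds and, for every edge $e$,
\begin{equation}\label{eq:sum}
  \sum_{\sigma\text{ with center }e}q_\sigma\one_{A_\sigma}<1.
\end{equation}
\end{corollary}

\section{Hypergraphs with intersections of order $\sqrt n$}\label{sec:small}

In this section $H$ is $b$-simple with $b=\lceil\sqrt n/10\rceil$.

\subsection{Some auxiliary claims}
Put $\eta=r^{-10b}n^{-520}$.
Let $\Gamma$ be the graph on $V$ in which two distinct vertices are adjacent if at least $\eta D$ edges of $H$ contain both.
Two distinct vertices are \emph{close} if their distance in $\Gamma$ is at most $4$.
A vertex $u\in f$ is \emph{crowded in} the edge $f$ if more than $b$ vertices of $f$ are close to $u$.

\begin{prop}\label{prop:crowded}
Each vertex is crowded in at most $r^{0.45n}$ edges.
\end{prop}

\begin{proof}
The degrees in $\Gamma$ are at most $n/\eta$.
So at most $4(n/\eta)^4\leq r^{40b}n^{2085}$ vertices are close to a given vertex $u$.
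An edge in which $u$ is crowded contains $b+1$ of them, and these determine the edge.
The number of such edges is at most
\[
  \bigl(r^{40b}n^{2085}\bigr)^{b+1}\leq r^{0.4n+O(\sqrt n\ln n)}.\qedhere
\]
\end{proof}

On the vertices of an edge that are not crowded in it, closeness defines a graph of maximum degree at most $b$.
The next estimate will be applied to these graphs.

\begin{prop}\label{prop:clusters}
Let $G$ be a graph with at most $n$ vertices and maximum degree at most $b$, let $v$ be a vertex of $G$, and let $0\leq\lambda\leq\ee p$.
Then $\sum_F\lambda^{|F|}\leq2$, where $F$ ranges over the vertex sets in which every vertex has a neighbor in $F\cup\{v\}$.
\end{prop}

\begin{proof}
Let $M$ be a maximal matching in $G[F]$.
A vertex of $F$ not covered by $M$ is adjacent to $v$ or to a vertex covered by $M$.
Hence the sum is at most
\[
  \sum_M\lambda^{2|M|}(1+\lambda)^{b+2b|M|}\leq(1+\lambda)^b\bigl(1+\lambda^2(1+\lambda)^{2b}\bigr)^{nb}.
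\]
This is $1+o(1)$, since $b\lambda\to0$ and $nb\lambda^2\to0$.
\end{proof}

Finally, any $j\leq5$ distinct edges cover at least $jn-10b$ vertices.
The probability that they are all dangerous is therefore at most
\begin{equation}\label{eq:few}
  r^j\left(\frac{1+p}{r}\right)^{jn-10b}\leq n^{500}r^{10b}\omega^j.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
We define four families of bad events and the events $A_\sigma$.
Then we check that the input given by Corollary \ref{cor:input} satisfies the assumption of Proposition \ref{prop:recolor}.

\subsubsection{Events $\mathcal B_1$: crowded edges}
Let $f$ be an edge whose set $f^*$ of crowded vertices has size at least $n/2$.
The bad event is that $f^*$ is dangerous, and its set of variables is $f^*$.
Its probability is at most $n^{100}r^{1-n/2}$.
By Proposition \ref{prop:crowded}, the load of these events is at most $n^{100}r^{1-0.05n}$.

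\subsubsection{Events $\mathcal B_2$: cycles}
A \emph{cycle} consists of distinct edges $f_1,\dots,f_j$, where $2\leq j\leq5$, and of vertices $z_1,\dots,z_j$, not necessarily distinct, such that $z_{i-1},z_i\in f_i$ for all $i$, with $z_0=z_j$.
The edge $f_i$ is \emph{stretched} if $z_{i-1}$ and $z_i$ are distinct and not adjacent in $\Gamma$.
For each cycle with at least two stretched edges, the bad event is that all its edges are dangerous.

Let us count such cycles of length $j$ with an edge containing a given vertex $x$.
We fix the position of that edge and the position of a different edge that is stretched, in at most $25$ ways.
There are at most $D$ choices for the edge containing $x$.
Moving along the cycle in both directions, we have at most $n$ choices for each $z_i$ and at most $D$ choices for each new edge.
The marked stretched edge comes last, and there are fewer than $\eta D$ choices for it.
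By \eqref{eq:few}, the load is at most
\[
  \sum_{j=2}^5 25\,n^j\eta D^j\cdot n^{500}r^{10b}\omega^j\leq100\,n^{-10}.
\]

\subsubsection{Events $\mathcal B_3$: triples}
Let $e,f,f'$ be distinct edges such that some vertex of $e$ is crowded in $f$ and some vertex of $e$ is crowded in $f'$.
The bad event is that all three edges are dangerous.
If $x$ lies in one of them, we can first choose $e$ and one of $f,f'$ so that $x$ is covered.
By Proposition \ref{prop:crowded}, at most $nr^{0.45n}$ choices remain for the third edge.
By \eqref{eq:few}, the load is at most
\[
  3D^2\cdot nr^{0.45n}\cdot n^{500}r^{10b}\omega^3=3n^{503}r^{10b+1-0.55n}.
\]

\subsubsection{Events $\mathcal B_4$: few isolated vertices}
Let $e$ be an edge with fewer than $n/2$ crowded vertices, and let $I(e)$ be the set of its free vertices that are not crowded in $e$.
A vertex of $I(e)$ is \emph{isolated} if it is close to no other vertex of $I(e)$.
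The bad event is that $e$ is monochromatic and either has at most $2t$ isolated vertices or consists of free vertices only.

The size of $I(e)$ is binomial with mean at least $\ell/2$.
By the Chernoff bound it is less than $\ell/4$ with probability at most $\ee^{-\ell/16}$.
The non-isolated vertices of $I(e)$ form a set $F$ as in Proposition \ref{prop:clusters}.
So there are at least $\ell/8$ of them with probability at most
\[
  \sum_{F:\,|F|\geq\ell/8}p^{|F|}\leq\ee^{-\ell/8}\sum_F(\ee p)^{|F|}\leq2\ee^{-\ell/8}.
\]
In all other cases $e$ has at least $\ell/8>2t$ isolated vertices.
The set of free vertices is independent of $X$, so the load is at most
\[
  D\omega\bigl(\ee^{-\ell/16}+2\ee^{-\ell/8}+p^n\bigr)=O(n^{-5}).
\]

\subsubsection{Events $A_\sigma$}
Call a skeleton a \emph{hypertree} if each $f_i$ meets the center $e$ in a single vertex $v_i$, each $g\in\cG_i$ meets $f_i$ in a single vertex, and all other pairs of its edges are disjoint.
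If $\sigma$ is not a hypertree, we let $A_\sigma$ be empty.
Otherwise $A_\sigma$ is the event that
\begin{enumerate}
\item $e$ and all edges of $\cG_1,\dots,\cG_t$ are monochromatic;
\item each $v_i$ is free, and $f_i$ is $Y(v_i)$-dangerous;
\item no vertex of $W(f_i,Y(v_i))$ is crowded in $f_i$, and this set consists of $v_i$, the $|\cG_i|$ vertices of $f_i$ covered by $\cG_i$, and a further set $F_i$ in which every vertex is close to a vertex of $F_i\cup\{v_i\}$.
\end{enumerate}

We expose $e$, then the edges $f_i$, and then the edges of the sets $\cG_i$.
The edge $e$ is monochromatic with all $v_i$ free with probability at most $\omega p^t$.
For a given $F_i$, the set $f_i\setminus\{v_i\}$ is as required with probability at most $\omega p^{|\cG_i|+|F_i|}$.
By Proposition \ref{prop:clusters}, summing over $F_i$ gives at most $2\omega p^{|\cG_i|}$.
Each $g\in\cG_i$ is then monochromatic with probability at most $\omega$.
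Thus \eqref{eq:prob} holds with $K=2$.

\subsubsection{Existence of safe vertices}
Let $\alpha\leq1/4000$, and fix an input given by Corollary \ref{cor:input}.
Let $U$ be the set of free vertices that are not crowded in any dangerous edge.
A \emph{chain} from $u$ to $u'$ is a sequence of at most four dangerous edges in which consecutive edges intersect, the first contains $u$, and the last contains $u'$.
We claim the following.
\begin{itemize}
\item[$(*)$] If $u,u'$ are distinct vertices of a dangerous edge $f$ and are not close, then every chain from $u$ to $u'$ has $f$ as one of its edges.
\end{itemize}
Indeed, a shortest chain without $f$ consists of distinct edges and forms a cycle with $f$.
In this cycle $f$ is stretched.
So is some other edge, as otherwise $u$ and $u'$ would be close.
This is excluded by $\mathcal B_2$.

Let $e$ be a monochromatic edge.
Since the events $\mathcal B_1$ and $\mathcal B_4$ fail, $e$ has at least $2t+1$ isolated vertices, and not all its vertices are free.
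An isolated vertex outside $U$ is crowded in some dangerous edge $f\neq e$.
By $\mathcal B_3$ there is at most one such edge $f$, and by $(*)$ it contains at most one isolated vertex of $e$.
So at least $2t$ isolated vertices of $e$ lie in $U$.

Suppose that $e$ has fewer than $t$ safe vertices.
Then it has distinct isolated vertices $v_1,\dots,v_t\in U$ with
\begin{equation}\label{eq:prod}
  \prod_{i=1}^t2\Lambda(v_i)>1.
\end{equation}
For a threat $f_i$ to $v_i$, write $W_i=W(f_i,Y(v_i))$.
Call $u\in W_i\setminus\{v_i\}$ a \emph{leader} if it is close to no other vertex of $W_i$.
In \eqref{eq:prod} we bound $\mu(u)$ by $2m(u)/t$ for leaders and by $1$ for other vertices, and expand the product.
A term of the expansion is given by threats $f_1,\dots,f_t$ together with a monochromatic edge $g_u\ni u$ for each leader $u$.
Its value is $2^t(2/t)^k$, where $k$ is the number of leaders.
Let $\cG_i$ consist of the edges $g_u$ for the leaders $u\in W_i$.
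We check that these edges form a hypertree.

If $f_i$ were monochromatic, then $W_i=f_i$ would consist of free vertices only, which is impossible as we saw above.
So $f_i$ differs from $e$ and from all the edges $g_u$.
Now we apply $(*)$ repeatedly.
\begin{itemize}
\item We have $f_i\cap e=\{v_i\}$. Another common vertex would have initial color $X(v_i)$, so it would lie in $W_i\subseteq U$, and hence in $I(e)$. It would not be close to the isolated vertex $v_i$, contrary to $(*)$ for $e$.
\item For a leader $u\in W_i$ we have $g_u\cap f_i=\{u\}$. Another common vertex would have initial color $X(u)$, so it would lie in $W_i$. It would not be close to $u$, contrary to $(*)$ for $f_i$.
\item For distinct leaders $u,u'\in W_i$, the edge $g_u$ is disjoint from $e$ and from $g_{u'}$. Otherwise $(g_u,e)$ would be a chain from $u$ to $v_i$, or $(g_u,g_{u'})$ would be a chain from $u$ to $u'$, contrary to $(*)$ for $f_i$.
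\item For $i\neq j$, every edge of $\{f_i\}\cup\cG_i$ is disjoint from every edge of $\{f_j\}\cup\cG_j$. Otherwise at most four of these edges would form a chain from $v_i$ to $v_j$, contrary to $(*)$ for $e$.
\end{itemize}

So each term gives a hypertree skeleton $\sigma$ with center $e$, and its value is $q_\sigma$.
The event $A_\sigma$ holds, with $F_i$ the set of non-leaders in $W_i\setminus\{v_i\}$.
Different terms give different skeletons, since $v_i$ and $u$ can be recovered from $f_i\cap e$ and $g_u\cap f_i$.
Thus \eqref{eq:prod} contradicts \eqref{eq:sum}.

Every monochromatic edge therefore has at least $t$ safe vertices, and Proposition \ref{prop:recolor} completes the proof of Theorem \ref{thm:main}. \qed

\section{Large number of colors}\label{sec:many}

Now $H$ is arbitrary and $r\geq\ln^2n$.
We let $U$ be the set of all free vertices, and we note that
\[
  \kappa:=\frac{t\ell}{r-1}\leq1000.
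\]

\subsection{Proof of Theorem \ref{thm:many}}

\subsubsection{Bad events}
A free vertex of an edge $e$ is now called \emph{isolated} if no other free vertex of $e$ has the same target.
The bad event for $e$ is that $e$ is monochromatic and has fewer than $2t$ isolated vertices.

Condition on $X$.
By the Chernoff bound, the number of free vertices of $e$ lies in $[\ell/2,2\ell]$ except with probability $2\ee^{-\ell/8}$.
In that range, reveal their targets one by one.
Each target repeats an earlier one with conditional probability at most $2\ell/(r-1)=O(1/\ln n)$.
The probability of at least $\ell/8$ repetitions is thus at most
\[
  2^{2\ell}\left(\frac{2\ell}{r-1}\right)^{\ell/8}\leq\ee^{-\ell}.
\]
With fewer repetitions, at most $\ell/4$ free vertices are not isolated, so at least $\ell/4\geq2t$ are.
Hence the load of the bad events is at most $3D\omega\,\ee^{-\ell/8}=O(n^{-11})$.

\subsubsection{Events $A_\sigma$}
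Write $\cG=\cG_1\cup\dots\cup\cG_t$ and $k=k(\sigma)$.
We let $A_\sigma$ be empty unless the edges $f_i$ meet the center $e$ in distinct single vertices $v_i$, the sets $\cG_i$ are pairwise disjoint, and $e$ and the edges of $\cG$ are pairwise disjoint.
In that case $A_\sigma$ is the event that
\begin{enumerate}
\item $e$ is monochromatic, of some color $c$, and each $g\in\cG$ is monochromatic, of some color $a_g$;
\item the vertices $v_i$ are free, their targets $c_i$ differ from each other and from all the colors $a_g$, and $f_i$ is $c_i$-dangerous;
\item the initial color of every vertex of $f_1\cup\dots\cup f_t$ is one of the colors $c$, $c_i$, $a_g$.
\end{enumerate}

There are at most $r(r-1)^tr^k$ choices for these colors.
Once they are fixed, the event imposes a separate condition on each vertex.
If some vertex lies in three edges of $\sigma$, it needs three different colors, and the event is empty.
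For a vertex lying in $j\leq2$ edges of $\sigma$, the probability of its condition is at most $r^{-j}$ times the following factor:
\[
\begin{array}{ll}
 1 & \text{if it lies only in $e$, or only in an edge of $\cG$;}\\[2pt]
 1+(t+k)p/(r-1) & \text{if it lies only in some $f_i$;}\\[2pt]
 pr/(r-1) & \text{if it is one of the vertices $v_i$;}\\[2pt]
 pr/(r-1)\leq2p & \text{if it lies in some $f_i$ and in an edge of $\cG$;}\\[2pt]
 2pr/(r-1)\leq1 & \text{if it lies in two of the edges $f_i$.}
\end{array}
\]
At most $tn$ vertices are of the second type.
At least $k$ are of the fourth type, since the edges of $\cG$ are disjoint.
Therefore
\begin{align*}
  \prob(A_\sigma)&\leq r(r-1)^tr^k\cdot r^{-n(1+t+k)}\cdot\ee^{\kappa(t+k)}\left(\frac{pr}{r-1}\right)^t(2p)^k\\
  &=\omega\,(\ee^{\kappa}p\,\omega)^t\,(2\ee^{\kappa}p\,\omega)^k.
\end{align*}
So \eqref{eq:prob} holds with the absolute constant $K=2\ee^{1000}$.

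\subsubsection{Existence of safe vertices}
Let $\alpha\leq1/(2000K)$, and fix an input given by Corollary \ref{cor:input}.
Suppose that a monochromatic edge $e$ of color $c$ has fewer than $t$ safe vertices.
Then \eqref{eq:prod} holds for some distinct isolated vertices $v_1,\dots,v_t$ of $e$.
Their targets $c_1,\dots,c_t$ are distinct and differ from $c$.

We expand \eqref{eq:prod} as a sum over the choices of threats $f_i$ to $v_i$.
Every vertex of $f_i\cap e$ has target $c_i$, so $f_i\cap e=\{v_i\}$.
The sets $W_i=W(f_i,c_i)$ are pairwise disjoint, because their vertices have different targets.
For each color $a\notin\{c,c_1,\dots,c_t\}$ that is the initial color of a vertex of $\bigcup_iW_i$, let $u_a$ be the first such vertex.
We bound $\mu(u_a)$ by $2m(u_a)/t$ and all other factors $\mu(u)$ by $1$, and expand again.

A term is now given by $f_1,\dots,f_t$ and by monochromatic edges $g_a\ni u_a$.
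The edge $g_a$ has color $a$.
So these edges are disjoint from each other and from $e$, and none of them equals any $f_i$.
Putting $g_a$ into the set $\cG_i$ for which $u_a\in W_i$, we get a skeleton $\sigma$ with center $e$.
The term has value $q_\sigma$, and $A_\sigma$ holds.
Different terms give different skeletons, since $f_i$ is identified by $v_i$ and $g_a$ by its color.
This contradicts \eqref{eq:sum}.

Hence Proposition \ref{prop:recolor} applies, and Theorem \ref{thm:many} follows. \qed

\section{Corollaries}\label{sec:cor}

In this section $\alpha$ is a constant for which both theorems hold.

\subsection{Vertex degrees}
If all vertex degrees are at most $d$, then $\Delta(H)\leq nd$.
This gives the following bound.

\begin{corollary}\label{cor:deg}
Let $H$ be an $n$-uniform hypergraph that is not $r$-colorable.
If $H$ is $\lceil\sqrt n/10\rceil$-simple, or if $r\geq\ln^2n$, then some vertex of $H$ has degree greater than $\alpha r^{n-1}$.
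\end{corollary}

\subsection{Number of edges in $b$-simple hypergraphs}
The trimming argument of Erd\H{o}s and Lov\'asz \cite{ErdLov}, extended to $b$-simple hypergraphs by Kostochka and Kumbhat \cite{KostKumb}, turns a degree bound into a bound on the number of edges.

\begin{corollary}
Let $r\geq2$ and $2\leq b\leq\sqrt n/11$.
Every $n$-uniform $b$-simple hypergraph that is not $r$-colorable has at least
\[
  \frac1{2b}\left(\alpha r^{n-b-1}\right)^{1+1/b}
\]
edges.
\end{corollary}

\begin{proof}
Let $H=(V,E)$ be such a hypergraph, and delete from each edge $b$ vertices of largest degree.
The result is $(n-b)$-uniform, $b$-simple and not $r$-colorable, and $b\leq\sqrt{n-b}/10$.
By Corollary \ref{cor:deg}, some vertex $w$ lies in $d>\alpha r^{n-b-1}$ trimmed edges.
All vertices deleted from these edges have degree at least $d$ in $H$.
The $d$ deleted $b$-sets are distinct, since each of them together with $w$ determines its edge.
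So we can find a set $S$ of $y=\lceil d^{1/b}\rceil$ vertices of degree at least $d$.

There are at least $yd$ incidences between $S$ and $E$.
An edge with $j>b$ vertices in $S$ accounts for $j\leq(b+1)\binom j{b+1}$ of them.
As $H$ is $b$-simple, all such edges together account for at most
\[
  (b+1)\binom y{b+1}=y\binom{y-1}b\leq\frac{yd}{b!}\leq\frac{yd}2
\]
incidences.
Every other edge accounts for at most $b$, and so $|E|\geq yd/(2b)$.
\end{proof}

For comparison, the same argument applied to \eqref{bound:as} gives $r^{n-2b}$ in place of $r^{n-b-1}$, and only for $n>n_0(b)$.

\begin{thebibliography}{99}

\bibitem{AkhShab}
M.~Akhmejanova and D.~Shabanov, \emph{Coloring hypergraphs with bounded cardinalities of edge intersections}, arXiv:1909.00448.

\bibitem{AkolShab}
I.~Akolzin and D.~Shabanov, \emph{Colorings of hypergraphs with large number of colors}, Discrete Math. 339 (2016).

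\bibitem{CherKozik}
D.~Cherkashin and J.~Kozik, \emph{A note on random greedy coloring of uniform hypergraphs}, Random Structures Algorithms 47 (2015); arXiv:1310.1368.

\bibitem{CO}
A.~Coja-Oghlan, \emph{A better algorithm for random $k$-SAT}, SIAM J. Comput. 39 (2010).

\bibitem{DMV}
A.~Dhawan, A.~Methuku and M.-Q.~Vo, \emph{List coloring uncrowded hypergraphs at the shattering threshold}, arXiv:2606.18048.

\bibitem{ErdLov}
P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, pp.~609--627.

\bibitem{FrMub}
A.~Frieze and D.~Mubayi, \emph{Coloring simple hypergraphs}, J. Combin. Theory Ser. B 103 (2013); arXiv:0809.2979.

\bibitem{HS}
D.~G.~Harris and A.~Srinivasan, \emph{The Moser--Tardos framework with partial resampling}, J. ACM 66 (2019); arXiv:1406.5943.

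\bibitem{KostKumb}
A.~V.~Kostochka and M.~Kumbhat, \emph{Coloring uniform hypergraphs with few edges}, Random Structures Algorithms 35 (2009).

\bibitem{KR}
A.~V.~Kostochka and V.~R\"odl, \emph{Constructions of sparse uniform hypergraphs with high chromatic number}, Random Structures Algorithms 36 (2010).

\bibitem{Kozik}
J.~Kozik, \emph{Multipass greedy coloring of simple uniform hypergraphs}, arXiv:1310.5984.

\bibitem{KS}
J.~Kozik and D.~Shabanov, \emph{Improved algorithms for colorings of simple hypergraphs and applications}, J. Combin. Theory Ser. B 116 (2016); arXiv:1409.6921.

\bibitem{MT}
R.~A.~Moser and G.~Tardos, \emph{A constructive proof of the general Lov\'asz Local Lemma}, J. ACM 57 (2010).

\bibitem{RadhSrin}
J.~Radhakrishnan and A.~Srinivasan, \emph{Improved bounds and algorithms for hypergraph 2-coloring}, Random Structures Algorithms 16 (2000).

\bibitem{Ros}
M.~Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. 27 (2020).

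\bibitem{Szabo}
Z.~Szab\'o, \emph{An application of Lov\'asz' local lemma --- a new lower bound for the van der Waerden number}, Random Structures Algorithms 1 (1990).

\bibitem{WW}
I.~M.~Wanless and D.~R.~Wood, \emph{A general framework for hypergraph colouring}, arXiv:2008.00775.

\end{thebibliography}

\end{document}
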